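\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\title[Stable formulas and equations]{Stable formulas and equations in ordered structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C64; Secondary 03C45, 03C60}
\thanks{\textit{Key words and phrases}. stable formulas, equations, real closed fields, o-minimality}

\DeclareMathOperator{\theo}{Th}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\li}{li}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\RCF}{\mathrm{RCF}}
\newcommand{\Rexp}{\Rr_{\exp}}
\newcommand{\Ran}{\Rr_{\mathrm{an}}}
\newcommand{\Ranexp}{\Rr_{\mathrm{an},\exp}}
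\newcommand{\MM}{\boldsymbol{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We show that a formula with arbitrary parameters in a real closed field is stable if and only if it is a Boolean combination of equations in the sense of Srour. This corrects and extends a classification proposed by Hoffmann, Tran, and Ye. The same result holds in $\Rexp$ and in existentially closed multi-ordered fields, but it fails in $\Ran$, $\Ranexp$, and $\Qq_p$. In every o-minimal structure, an unstable formula is already unstable on a pair of definable curves.
\end{abstract}

\maketitle

\section{Introduction}

Much of stability theory needs only one stable formula, and so remains available in unstable theories; see \cite[Chapter 1]{Pil}. To apply it in a given structure, one would like to know what the stable formulas there look like. Hoffmann, Tran, and Ye \cite{HTY} raised this problem for ordered structures. Their main theorem concerns parameter-free formulas in the theory $\RCF$ of real closed fields. They ask what happens with arbitrary parameters, and what happens in $\Rexp$, $\Ran$, multi-ordered fields, and $\Qq_p$. More recently, Gir\'on \cite{Gir} studied stable sets in ordered vector spaces and showed, among other things, that their closures are stable. Here we classify the stable formulas of $\RCF$ with no restriction on parameters. For each of the other structures in the list, we decide whether this classification remains true.

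Let $T$ be a complete $L$-theory, let $\sM\models T$ have underlying set $M$, and let $\varphi(x;y)$ be an $L(M)$-formula. Suppose for now that $T$ is o-minimal. A {\bf slope} for $\varphi$ is a pair of definable maps $\gamma:I\to M^x$ and $\eta:I\to M^y$ on a nonempty open interval such that $\varphi(\gamma(s);\eta(t))$ has one truth value whenever $s<t$ and the opposite one whenever $s>t$. Our first result says that slopes are the only source of instability.

\begin{theorem}\label{thm:slope}
Suppose $T$ is o-minimal. The following are equivalent:
\begin{enumerate}
\item $\varphi(x;y)$ is stable;
\item $\varphi(x;y)$ has no slope;
\item for all nonempty definable $X\subseteq M^x$ and $Y\subseteq M^y$, the set $\varphi(\sM)\cap(X\times Y)$ agrees with a finite union of definable rectangles $X_i\times Y_i$ outside a set of dimension less than $\dim X+\dim Y$.
\end{enumerate}
\end{theorem}

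For $X=M^x$ and $Y=M^y$ in a dense linear order, a divisible ordered abelian group, or a real closed field, the implication from (1) to (3) is \cite[Proposition 1.2]{HTY}. A related global result is due to Hasson and Onshuus \cite{HO}: an unstable structure definable in an o-minimal structure with elimination of imaginaries interprets an o-minimal structure.

We would next like to build all stable formulas from simple ones. Following \cite{HTY}, call a formula {\bf order-free} if it is quantifier-free and does not use $<$. Call it {\bf special stable} if it is the conjunction of an order-free formula with one of the form $\psi(x)\wedge\theta(y)$. In $\RCF$ these do not suffice, even after a change of variables.

\begin{example}\label{ex:incidence}
The formula
\[x_2=y_1x_1+y_2\ \wedge\ x_1\leqslant y_1\]
is stable, because two distinct points lie on at most one line. By Proposition~\ref{prop:incidence}, it is not a Boolean combination of formulas $P(f(x),g(y))=0$ with $P$ a polynomial and $f,g$ semialgebraic maps.
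\end{example}

Theorem 1.5 of \cite{HTY} asserts that a parameter-free formula in $\RCF$ is stable exactly when it is a disjunction of formulas order-free isomorphic to special stable ones. An order-free isomorphism is, piecewise, the restriction of a bijection $f\times g$ between order-free definable sets, where $f$ and $g$ are order-free definable \cite[Definition 2.3]{HTY}. The assertion needs correction, whichever way the isomorphism is taken to go.

\begin{example}\label{ex:correction}
For any definable $D\subseteq M^{(x;y)}$, the set
\[D'=\{(x,z;y): z=y\text{ and }(x,z)\in D\}\]
is special stable. Forgetting $z$ maps $\{z=y\}$ bijectively onto $M^{(x;y)}$, and it maps $D'$ onto $D$. So every definable set, including $\{x<y\}$, is the image of a special stable set under an order-free isomorphism. On the other hand, a set with an order-free isomorphism \emph{onto} a special stable set is a Boolean combination of sets $\{P(f(x),g(y))=0\}$. Finite unions of these miss Example~\ref{ex:incidence}. The step that fails in the proof of \cite[Theorem 5.2]{HTY} is the pulling back of an unstable witness along an injective projection.
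\end{example}

The right building blocks come from the work of Srour \cite{Sro}. The formula $\varphi(x;y)$ is an {\bf equation} if in no elementary extension of $\sM$ is there a sequence $(a_i,b_i)_{i<\omega}$ with $\varphi(a_i;b_j)$ for all $i<j$ and $\neg\varphi(a_i;b_i)$ for all $i$. A {\bf lattice formula} is a formula $f(x)\preceq g(y)$, where $f$ and $g$ are definable maps into a definable lattice $(\Lambda,\preceq)$ of finite height. When imaginaries are eliminated, the two notions coincide (Lemma~\ref{lem:lattice}). Equations are stable. In general, a stable formula need not be a Boolean combination of equations, even in a stable theory \cite{HS,MPZ}. We can now state our main result.

\begin{theorem}\label{thm:RCF}
Suppose $T$ is $\RCF$, and $\varphi(x;y)$ has arbitrary parameters. The following are equivalent:
\begin{enumerate}
\item $\varphi(x;y)$ is stable;
\item $\varphi(x;y)$ is equivalent to a Boolean combination of equations;
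\item $\varphi(x;y)$ is equivalent to a disjunction of at most $1+\dim\varphi(\sM)$ pairwise contradictory formulas
\[f(x)\preceq g(y)\ \wedge\ P(x,y)\neq0,\]
where the first conjunct is a lattice formula defining a closed set and $P$ is a polynomial.
\end{enumerate}
\end{theorem}

The proof does not use resolution of singularities. Its main step, that closed stable sets are equations, works in every o-minimal theory. One might therefore expect (1) and (2) to be equivalent in all such theories. This turns out to be false.

\begin{theorem}\label{thm:others}
\leavevmode
\begin{enumerate}
\item In $\theo(\Rexp)$, and in the theory of any existentially closed field with finitely many orderings, a formula with parameters is stable if and only if it is equivalent to a Boolean combination of equations.
\item In each of $\Ran$, $\Ranexp$, and $\Qq_p$, some stable formula is not equivalent to a Boolean combination of equations. The same holds in every polynomially bounded o-minimal expansion of the real field which defines $\exp|_{[0,1]}$.
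\end{enumerate}
\end{theorem}

In particular, the classification fails for the restricted exponential function and holds for the unrestricted one. Theorem~\ref{thm:slope} still characterizes the stable formulas of $\Ran$ and $\Ranexp$. For $\Qq_p$, we prove only the negative statement.

\subsection*{Notations and conventions}
We work in a monster model with underlying set $\MM$ and identify formulas with the sets they define. ``Definable'' allows parameters, and $A$, $B$, $C$ are small sets. As in \cite{HTY}, the notation $D\subseteq\MM^{(x;y)}$ records the division of variables. We write $D_a=\{b:(a,b)\in D\}$ and $D^b=\{a:(a,b)\in D\}$.

O-minimal structures are densely ordered without endpoints. In them, $\dim(a/C)$ is the rank of $a$ over $C$ in the pregeometry $\dcl$, and $\dim\emptyset=-1$. A tuple $a$ is {\bf generic} over $C$ if $\dim(a/C)=|a|$. We write $a\perp_Cb$ if $\dim(a/Cb)=\dim(a/C)$.

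\section{Preliminaries}

Recall that $D$ is {\bf unstable} if there is a sequence $(a_i,b_i)_{i<\omega}$ such that $(a_i,b_j)\in D$ exactly when $i\leqslant j$. The sequence $(a_{i+1},b_i)_{i<\omega}$ then shows that $D$ is not an equation. Stable sets form a Boolean algebra, so Boolean combinations of equations are stable. Algebraic sets in a field are equations, by noetherianity.

\begin{remark}\label{rem:basic}
Let $D$ be $A$-definable. By Ramsey's theorem and compactness, $D$ is unstable if and only if some $A$-indiscernible sequence $(a_i,b_i)_{i\in\Zz}$ has $(a_0,b_1)\in D$ and $(a_1,b_0)\notin D$. Likewise, $D$ is not an equation if and only if some such sequence has $(a_0,b_1)\in D$ and $(a_0,b_0)\notin D$.

Being stable and being an equation both amount to a finite bound on the length of the forbidden sequences. So the order of the indices may be reversed in either definition. Also, once the bound is fixed, both conditions are first-order. Hence a set defined over a model which has a decomposition, or a stable superset, of the kind considered below has one over that model.
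\end{remark}

\begin{lemma}\label{lem:lattice}
Lattice formulas are equations. If $T$ eliminates imaginaries, then every equation is equivalent to a lattice formula.
\end{lemma}

\begin{proof}
Suppose $f(a_i)\preceq g(b_j)$ for $i<j$, and $f(a_i)\not\preceq g(b_i)$ for all $i$. Then the joins $f(a_0)\vee\dots\vee f(a_j)$ strictly increase, which is impossible in a lattice of finite height.

Let $E$ be an equation, and let $\Lambda$ consist of $\MM^x$ and the finite intersections of fibers $E^b$. Given $X_0\subsetneq\dots\subsetneq X_n$ in $\Lambda$, choose $a_i\in X_{i+1}\setminus X_i$ and $b_i$ with $X_i\subseteq E^{b_i}$ and $a_i\notin E^{b_i}$. This is a forbidden sequence of length $n$. So $\Lambda$ has finite height, and its members are intersections of boundedly many fibers. Thus $(\Lambda,\subseteq)$ is an interpretable lattice. Let $f(a)$ be its least member containing $a$, and let $g(b)=E^b$.
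\end{proof}

We will use the following standard facts.

\begin{fact}\label{fact:omin}
Suppose $T$ is o-minimal, and $X$ is nonempty and $C$-definable.
\begin{enumerate}
\item $\dim(\overline X\setminus X)<\dim X$.
\item If $a\in X$ and $\dim(a/C)=\dim X$, then every $C$-definable set containing $a$ contains a neighborhood of $a$ in $X$.
\item Given $a$ and $b$, every neighborhood of $b$ contains some $b'\equiv_Cb$ with $a\perp_Cb'$.
\item If a set is type-definable over $C$ and all its points have dimension at most $d$ over $C$, then it lies in a $C$-definable set of dimension at most $d$.
\end{enumerate}
\end{fact}

For (1), see \cite[Chapter 4]{vdD}. Item (2) follows from (1), and (4) is compactness. For (3), write $b$ as a continuous $C$-definable function of a generic subtuple. The realizations of the type of that subtuple form an open set, so we can perturb it generically over $Ca$.

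\begin{lemma}\label{lem:indiscernible}
Suppose $T$ is o-minimal, $(c_i)_{i\in\Zz}$ is $A$-indiscernible, and $C=\dcl(A\cup\{c_i:i<0\})$. Then $c_0\equiv_Cc_1$ and $c_0\perp_Cc_1$.
\end{lemma}

\begin{proof}
The first claim is clear. Shifting the sequence gives $\dim(c_1/Cc_0)=\dim(c_0/C)=\dim(c_1/C)$.
\end{proof}

\section{Slopes and closed stable sets}

In this section, $T$ is any o-minimal theory. We show that a set without slopes is constant on the independent realizations of any two types.

Let $F\subseteq\MM^n$ be definable. A point $e$ is a {\bf jump} of $F$ in direction $j$ if, on the line through $e$ parallel to the $j$th axis, the points just on one side of $e$ are in $F$ and those just on the other side are not. Let $e_{\neq j}$ denote $e$ with its $j$th coordinate removed.

\begin{lemma}\label{lem:jump}
Let $F\subseteq\MM^n$ and an open cell $Y\subseteq\MM^n$ be $B$-definable. Suppose $Y\cap F$ and $Y\setminus F$ both have dimension $n$. Then $F$ has a jump $e\in Y$, in some direction $j$, such that $e_{\neq j}$ is generic over $B$.
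\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $Y'\subseteq\MM^{n-1}$ be the projection of $Y$. We may assume that no fiber of $Y$ above a $B$-generic point contains a jump in direction $n$. Then $F$ is finite or cofinite in each such fiber. Let $F'$ be the set of points of $Y'$ above which it is cofinite. A $B$-generic point of $Y$ lies in $F$ if and only if its projection lies in $F'$. In particular, $F'$ and $Y'\setminus F'$ both have dimension $n-1$.

Let $e'$ and $j$ be given by the induction hypothesis for $F'$. Take $e=(e',u)\in Y$ with $u\notin\dcl(Be')$. Then $e_{\neq j}$ is generic over $B$. Replacing $e_j$ by a nearby element outside $\dcl(Be)$ gives a $B$-generic point of $Y$, where $F$ agrees with $F'$. By o-minimality, $e$ is a jump of $F$ in direction $j$.
\end{proof}

For stable sets over models, the conclusion of the next proposition is familiar from the theory of thorn-forking \cite{Ons,GOU}. Here we need it under the assumption that there is no slope.

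\begin{prop}\label{prop:stationary}
Suppose $D$ is $C$-definable and has no slope. If $a\equiv_Ca'$, $b\equiv_Cb'$, $a\perp_Cb$, and $a'\perp_Cb'$, then $(a,b)\in D$ if and only if $(a',b')\in D$.
\end{prop}

\begin{proof}
Applying an automorphism, we arrange that $a=a'$. Write $a$ and $b$ as $C$-definable functions of generic subtuples. The pullback of $D$ along these functions has no slope either. So we may assume that $ab$ and $ab'$ are generic over $C$. Suppose toward a contradiction that $b\in D_a$ and $b'\notin D_a$.

Lemma~\ref{lem:jump} applies, with $B=Ca$ and $F=D_a$, to every $C$-definable open cell containing $b$. These cells generate $\tp(b/C)$. By saturation, $D_a$ has a jump $e\equiv_Cb$, in some direction $j$, with $e_{\neq j}$ generic over $Ca$.

A line has only finitely many jumps, so $e_j\in\dcl(Cae_{\neq j})$. However, $e_j\notin\dcl(Ce_{\neq j})$, and $ae_{\neq j}$ is generic over $C$. By exchange, there is $i$ such that, for $C'=Ca_{\neq i}e_{\neq j}$,
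\[a_i\notin\dcl(C')\quad\text{and}\quad e_j\in\dcl(C'a_i)\setminus\dcl(C').\]
Hence $e_j=h(a_i)$ for a $C'$-definable function $h$ which is continuous and strictly monotone on an interval around $a_i$. Let $\gamma(s)$ be $a$ with its $i$th coordinate replaced by $s$. Let $\eta(t)$ be $e$ with its $j$th coordinate replaced by $h(t)$.

The set $G=\{(s,t):(\gamma(s),\eta(t))\in D\}$ is $C'$-definable. Take a cell decomposition over $C'$ compatible with $G$ and the diagonal. As $a_i\notin\dcl(C')$, there is an interval $J\ni a_i$ such that each of the two open triangles into which the diagonal cuts $J^2$ lies in a single cell. Since $e$ is a jump, exactly one of the triangles lies in $G$. Thus $(\gamma|_J,\eta|_J)$ is a slope, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
A slope in the monster model yields one in $\sM$. Let $D$ be the set defined by $\varphi$.

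Given a slope, choose $s_0<t_0<s_1<t_1<\cdots$ in $I$, or a sequence with all inequalities reversed. For one of these choices, $(\gamma(s_i),\eta(t_i))_{i<\omega}$ witnesses that $D$ is unstable. So (1) implies (2).

Assume (2). Let $(a_i,b_i)_{i\in\Zz}$ be indiscernible over the parameters of $D$. By Lemma~\ref{lem:indiscernible} and Proposition~\ref{prop:stationary}, $(a_0,b_1)\in D$ if and only if $(a_1,b_0)\in D$. This gives (1).

Still assuming (2), let $X$ and $Y$ be $M$-definable. Let $\Gamma$ be the type-definable set of points of $X\times Y$ of dimension $\dim X+\dim Y$ over $M$. By Proposition~\ref{prop:stationary} and compactness, each point of $\Gamma\cap D$ lies in an $M$-definable rectangle $R\subseteq X\times Y$ with $\Gamma\cap R\subseteq D$. Finitely many of these rectangles cover $\Gamma\cap D$. Their union agrees with $D$ on $\Gamma$, which gives (3).

Finally, let $(\gamma,\eta)$ be a slope. Both maps are injective, so $X=\gamma(I)$ and $Y=\eta(I)$ have dimension $1$. The pullback to $I^2$ of a finite union of rectangles either contains or misses $J^2$, for some interval $J\subseteq I$. It therefore differs from the pullback of $D$ on a set of dimension $2$, and (3) fails.
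\end{proof}

\begin{cor}
For every formula $\varphi(x;y;z)$, the set of $c$ for which $\varphi(x;y;c)$ is stable is definable. In $\RCF$, it is decidable whether a given parameter-free formula is stable.
\end{cor}

\begin{proof}
Stability is an infinite disjunction of first-order conditions on $c$, one for each bound. By Theorem~\ref{thm:slope}, so is instability, with one condition for each pair of formulas that might define a slope. Compactness gives the first claim. For the second, test both lists of sentences using Tarski's decision procedure.
\end{proof}

The next proposition is what the classification rests on.

\begin{prop}\label{prop:closed}
An $A$-definable set $E$ is an equation if and only if, for all $C\supseteq A$,
\begin{equation}\tag{$*$}
a\equiv_Ca',\quad b\equiv_Cb',\quad a'\perp_Cb',\quad(a',b')\in E\quad\Longrightarrow\quad(a,b)\in E.
\end{equation}
Every closed stable set is an equation.
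\end{prop}

\begin{proof}
If $E$ is not an equation, take $(a_i,b_i)_{i\in\Zz}$ as in Remark~\ref{rem:basic} and $C$ as in Lemma~\ref{lem:indiscernible}. Then $(a,b)=(a_0,b_0)$ and $(a',b')=(a_0,b_1)$ violate $(*)$.

Suppose $E$ is an equation and the hypotheses of $(*)$ hold. Choose realizations $(a_i,b_i)_{i<\omega}$ of $\tp(ab/C)$, each independent over $C$ from the preceding ones. As $E$ is stable, Proposition~\ref{prop:stationary} gives $(a_i,b_j)\in E$ for $i<j$. Hence $(a_i,b_i)\in E$ for some $i$, and so $(a,b)\in E$.

Now suppose $E$ is closed and stable, and the hypotheses of $(*)$ hold. By Fact~\ref{fact:omin}(3), there are $b''\equiv_Cb$ arbitrarily close to $b$ with $a\perp_Cb''$. Each such $(a,b'')$ is in $E$ by Proposition~\ref{prop:stationary}. Thus $(a,b)\in E$.
\end{proof}

\section{Stable formulas in RCF}\label{sec:RCF}

Unlike in the semilinear case, the closure of a stable set may be unstable; see Lemma~\ref{lem:cubic}. We will instead enlarge the frontier to a stable set. Say that an o-minimal theory has {\bf stable envelopes} if every definable $S\subseteq\MM^{(x;y)}$ is contained in a stable definable set of the same dimension.

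\begin{prop}\label{prop:envelope}
Suppose $T$ is o-minimal and has stable envelopes. Then every stable $D$ is a disjoint union of at most $1+\dim D$ sets $E\setminus Z$, where $E$ and $Z$ are closed equations.
\end{prop}

\begin{proof}
First, every nonempty definable $S$ lies in a \emph{closed} stable set of the same dimension. Indeed, let $S'\supseteq S$ be stable with $\dim S'=\dim S$. By induction on dimension, $\overline{S'}\setminus S'$ lies in a closed stable set of smaller dimension. The union of this set with $S'$ is as required.

Now let $D$ be stable and nonempty. Choose a closed stable $Z\supseteq\overline D\setminus D$ with $\dim Z<\dim D$. The set
\[E=D\cup Z=\overline D\cup Z\]
is stable and closed. By Proposition~\ref{prop:closed}, $E$ and $Z$ are equations. The set $D$ is the disjoint union of $E\setminus Z$ and $D\cap Z$. The latter is stable of smaller dimension, so we finish by induction.
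\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RCF}]
We have seen that (3) implies (2) and that (2) implies (1). A semialgebraic set has the same dimension as its Zariski closure. So $\RCF$ has stable envelopes, and in the preceding proof each $Z$ can be taken to be the zero set of a single polynomial. Together with Lemma~\ref{lem:lattice}, this shows that (1) implies (3).
\end{proof}

We end the section by checking that the lattice formulas in Theorem~\ref{thm:RCF} cannot be replaced by pullbacks of polynomial equations.

\begin{prop}\label{prop:incidence}
The set $D$ of Example~\ref{ex:incidence} is not a Boolean combination of sets $\{P(f(x),g(y))=0\}$ with $P$ a polynomial and $f,g$ semialgebraic.
\end{prop}

\begin{proof}
Suppose it is. By transfer, we may work over $\Rr$. The finitely many maps $f$ and $g$ involved are analytic on dense open sets $X,Y\subseteq\Rr^2$, respectively. Let $Z$ be the manifold $\{x_2=y_1x_1+y_2\}$. The surface
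\[Z\cap\{x_1=y_1\}=\{(u,u^2+w;u,w):u,w\in\Rr\}\]
projects homeomorphically onto both planes, so it meets $X\times Y$. Let $U$ be a connected open neighborhood in $Z\cap(X\times Y)$ of a point of this surface. Each function $P(f(x),g(y))$ is analytic on $U$, so its zero set is all of $U$ or is nowhere dense. Hence $U\cap D$ or $U\setminus D$ is nowhere dense in $U$. But $x_1-y_1$ takes both signs on $U$, a contradiction.
\end{proof}

\section{\texorpdfstring{Stable formulas in $\Rexp$}{Stable formulas in Rexp}}

Let $T=\theo(\Rexp)$. By Proposition~\ref{prop:envelope}, it is enough to construct stable envelopes. In place of the Zariski closure we use the predimension calculus of Hrushovski, in the form given to it by Zilber \cite{Zil} and Kirby \cite{Kir}.

For $\Qq$-subspaces $G\subseteq H$ of $\MM$ with $H/G$ finite-dimensional, put
\[\delta(H/G)=\td(H,e^H/G,e^G)-\dim_{\Qq}(H/G).\]
This is additive in towers. Moreover, $\delta(H/H\cap G)\geqslant\delta(H+G/G)$ whenever the two sides are defined. Call $G$ {\bf strong} if $\delta(H/G)\geqslant0$ for every finite-dimensional extension $H$ of $G$. Below, $k$ denotes a small elementary submodel. Every $\dcl$-closed set is a model.

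\begin{fact}\label{fact:exp}
\leavevmode
\begin{enumerate}
\item Definable closure is exponential algebraic closure. That is, a tuple lies in $\dcl(kc)$ if and only if it extends to a tuple $u$ which is a nonsingular zero of a system of $|u|$ equations $P_i(c,e^c,u,e^u)=0$, with the $P_i$ polynomials over $k$.
\item If $H$ is a finite-dimensional extension of $k$, then $\delta(H/k)\geqslant\dim(H/k)$.
\end{enumerate}
\end{fact}

Item (1) comes from Wilkie's theorem \cite{Wil}; see \cite[Theorem 4.2]{JW}. Given (1), item (2) is \cite[Theorem 1.2]{Kir}, a consequence of Ax's theorem \cite{Ax}. By (2) and additivity, any $H$ with $\delta(H/k)=\dim(H/k)$ is strong.

A {\bf hull} of a tuple $z$ over $k$ is a finite-dimensional extension $H$ of $k$ which is minimal subject to containing the coordinates of $z$ and satisfying $\delta(H/k)=\dim(z/k)$. The next lemma is of a standard kind; compare \cite[Theorem 1.3]{Kir}.

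\begin{lemma}\label{lem:hull}
Every tuple $z$ has a hull over $k$. Any hull is contained in $\dcl(kz)$ and in every strong subspace containing $k$ and $z$.
\end{lemma}

\begin{proof}
Let $c$ be a maximal subtuple of $z$ generic over $k$. Extend $z$ to $u$ as in Fact~\ref{fact:exp}(1), and let $H$ be the span of $k$ and $u$. The K\"ahler differentials of $k(H,e^H)$ over $k$ are spanned by the forms $dh$ and $\omega_h=e^{-h}d(e^h)-dh$, for $h\in H$. The $\omega_h$ span a space of dimension at most $\dim_{\Qq}(H/k)$. Modulo this space, nonsingularity expresses $du$ in terms of $dc$. So $\delta(H/k)\leqslant|c|=\dim(z/k)$, and equality holds by Fact~\ref{fact:exp}(2). Thus hulls exist.

Now let $H$ be a hull. Then $\dim(H/k)\leqslant\delta(H/k)=\dim(z/k)$, so $H\subseteq\dcl(kz)$. If $G$ is strong and contains $k$ and $z$, then $\delta(H/H\cap G)\geqslant0$. Hence $\delta(H\cap G/k)\leqslant\dim(z/k)$, and minimality gives $H\subseteq G$.
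\end{proof}

An {\bf exponential embedding} of $H$ is a field embedding $\sigma:k(H,e^H)\to\MM$ over $k$ such that $\sigma(e^h)=e^{\sigma(h)}$ for all $h\in H$. It preserves $\delta$, but it need not preserve the order.

\begin{lemma}\label{lem:swap}
Let $(a_i,b_i)_{i\in\Zz}$ be $k$-indiscernible, and let $H$ be a hull of $(a_0,b_1)$ over $k$. Some exponential embedding of $H$ sends $(a_0,b_1)$ to $(a_1,b_0)$. In particular, $\dim(a_1b_0/k)\leqslant\dim(a_0b_1/k)$.
\end{lemma}

\begin{proof}
Let $C\supseteq k$ be the model given by Lemma~\ref{lem:indiscernible}. Let $G_1$ and $G_2$ be hulls of $a_0$ and $b_1$ over $C$. Put $G=G_1+G_2$ and $F_i=C(G_i,e^{G_i})$. As $a_0\perp_Cb_1$, we have $G_1\cap G_2=C$. Therefore
\[\dim(a_0b_1/C)\leqslant\delta(G/C)\leqslant\delta(G_1/C)+\delta(G_2/C)=\dim(a_0b_1/C).\]
Equality in the first step shows that $G$ is strong, so $H\subseteq G$. Equality in the second shows that $F_1$ and $F_2$ are algebraically independent over $C$. Since $C$ is relatively algebraically closed in $\MM$, they are linearly disjoint over $C$.

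Choose automorphisms $\sigma_1,\sigma_2$ of the monster model over $C$ with $\sigma_1(a_0)=a_1$ and $\sigma_2(b_1)=b_0$. As $a_1\perp_Cb_0$, the same argument shows that $\sigma_1F_1$ and $\sigma_2F_2$ are linearly disjoint over $C$. So $\sigma_1|_{F_1}$ and $\sigma_2|_{F_2}$ extend to a field embedding $\sigma$ of $F_1F_2$. It commutes with $\exp$ on $G$, and hence on $H$. Finally, $\dim(a_1b_0/k)\leqslant\delta(\sigma H/k)=\delta(H/k)=\dim(a_0b_1/k)$.
\end{proof}

\begin{lemma}\label{lem:Sz}
Suppose $\dim(z/k)=d$. There is a $k$-definable set $S_z\ni z$ of dimension $d$ with the following property. Each $z'\in S_z$ with $\dim(z'/k)=d$ has a hull over $k$ all of whose exponential embeddings send $z'$ into $S_z$.
\end{lemma}

\begin{proof}
Let $H$ be a hull of $z$, and let $w\in\MM^n$ be a basis of $H$ over $k$. Then $z=\pi(w)$ for an affine map $\pi$ with rational linear part and constant term in $k$. Let $V$ be the algebraic locus of $(w,e^w)$ over $k$, so $\dim V=d+n$. Let $\Sigma$ be the type-definable set of all $w'$ for which $(w',e^{w'})$ has locus $V$ over $k$.

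Each $w'\in\Sigma$ is $\Qq$-linearly independent over $k$, so $\dim(w'/k)\leqslant d$ by Fact~\ref{fact:exp}(2). Hence there is a $k$-definable $W$ of dimension $d$ with
\[\Sigma\subseteq W\subseteq\{w':(w',e^{w'})\in V\}.\]
Let $W^\circ=\{w'\in W:\dim(w'/k)=d\}$. We will arrange that $W^\circ\subseteq\Sigma$.

For $w'\in W$, let $L(w')$ be the smallest affine subspace of $\MM^n$ containing a neighborhood of $w'$ in $W$. This is a $k$-definable function of $w'$, and $L(w'')\subseteq L(w')$ for $w''\in W$ near $w'$. Suppose $w'\in W^\circ$. By Fact~\ref{fact:omin}(2), $\dim L$ is constant near $w'$, and hence so is $L$. By Fact~\ref{fact:omin}(3), $L(w')=L(w'')$ for some $w''\perp_kw'$. So $L(w')$ is defined over $k$. By compactness, $L$ takes only finitely many values on $W^\circ$.

If $w'\in W^\circ$ is $\Qq$-linearly dependent over $k$, then it lies on a hyperplane with rational normal vector and constant term in $k$. By Fact~\ref{fact:omin}(2), this hyperplane contains $L(w')$. Thus finitely many such hyperplanes contain all the linearly dependent points of $W^\circ$. They miss $\Sigma$, and we remove them from $W$. Now Fact~\ref{fact:exp}(2) gives $\td(w',e^{w'}/k)\geqslant d+n$ for all $w'\in W^\circ$. So $W^\circ\subseteq\Sigma$.

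Put $S_z=\pi(W)$. If $z'\in S_z$ has dimension $d$ over $k$, then $z'=\pi(w')$ for some $w'\in W^\circ$. Let $H'$ be the span of $k$ and $w'$. The linear isomorphism $H\to H'$ over $k$ with $w\mapsto w'$ sends $z$ to $z'$. It preserves $\delta$ of all intermediate subspaces, because these are spanned over $k$ by integer combinations of $w$. Hence $H'$ is a hull of $z'$. An exponential embedding of $H'$ sends $w'$ into $\Sigma$, and so sends $z'$ into $S_z$.
\end{proof}

We finish with a compactness argument in the spirit of the indiscernible closure of Junker and Lascar \cite{JL}.

\begin{theorem}\label{thm:exp}
The theory of $\Rexp$ has stable envelopes. Consequently, its stable formulas are exactly the Boolean combinations of equations.
\end{theorem}

\begin{proof}
Let $S$ be $k$-definable of dimension $d\geqslant0$. We use induction on $d$. By compactness, finitely many sets $S_z$ of dimension $d$ cover the points of $S$ of dimension $d$ over $k$. Let $S'$ be their union.

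Consider the $k$-indiscernible sequences $(a_i,b_i)_{i\in\Zz}$ with $(a_0,b_1)\in S'$ and $(a_1,b_0)\notin S'$. The pairs $(a_1,b_0)$ arising in this way form a set $\Delta$ which is type-definable over $k$. Every such pair has dimension less than $d$ over $k$. Otherwise Lemma~\ref{lem:swap} would give $\dim(a_0b_1/k)=d$, and then Lemmas~\ref{lem:swap} and~\ref{lem:Sz} would give $(a_1,b_0)\in S'$.

By Fact~\ref{fact:omin}(4) and induction, $\Delta\cup(S\setminus S')$ lies in a stable $k$-definable set $N$ with $\dim N<d$. Then $S'\cup N$ contains $S$ and has dimension $d$. Suppose it is unstable. Take a $k$-indiscernible sequence with $(a_0,b_1)\in S'\cup N$ and $(a_1,b_0)\notin S'\cup N$. Since $N$ is stable, $(a_0,b_1)\notin N$. So $(a_0,b_1)\in S'$, and $(a_1,b_0)\in\Delta\subseteq N$, a contradiction.
\end{proof}

\section{\texorpdfstring{Stable formulas in $\Ran$ and $\Ranexp$}{Stable formulas in Ran and Ran,exp}}

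To show that a set is not a Boolean combination of equations, it is enough to find a point inside it and a point outside it which lie in the same equations. As in \cite{MPZ}, we obtain such points from a cycle of implications. We start with a semialgebraic stable set whose frontier contains pieces of lines. A change of coordinates will keep short pieces of these lines definable, while the whole lines escape every definable surface.

\begin{lemma}\label{lem:cubic}
The following subset of $\Rr^3\times\Rr^3$ is stable, and its closure is not:
\[D_0=\{(x;y): x-y=(\alpha,\beta,\alpha^3-\beta^3)\text{ for some distinct }\alpha,\beta\in(0,1)\}.\]
\end{lemma}

\begin{proof}
The maps $\gamma(s)=\eta(s)=(s,s,0)$ on $(0,1)$ form a slope for the closure.

Suppose $(\gamma,\eta)$ is a semialgebraic slope for $D_0$. Shrinking $I$, we may assume that both maps are analytic. Put $\alpha=\gamma_1(s)-\eta_1(t)$ and $\beta=\gamma_2(s)-\eta_2(t)$. By analytic continuation from one side of the diagonal,
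\begin{equation}\label{eq:cubic}
\gamma_3(s)-\eta_3(t)=\alpha^3-\beta^3
\end{equation}
holds on all of $I^2$, and $\alpha\neq\beta$ on a dense subset.

Suppose each of $\alpha$ and $\beta$ depends on at most one of the variables $s,t$. Then the set where $\alpha,\beta\in(0,1)$ is a product. It contains one side of the diagonal, so it is $I^2$. Hence $(\gamma(s),\eta(t))\in D_0$ on a dense subset of $I^2$, which is impossible for a slope.

By symmetry, we may therefore assume that $\gamma_1$ and $\eta_1$ are both nonconstant. On a small box, use the coordinates $u=\gamma_1(s)$ and $v=\eta_1(t)$, and write $\gamma_2=\phi(u)$ and $\eta_2=\psi(v)$. Applying $\partial_u\partial_v$ to \eqref{eq:cubic} gives
\[u-v=(\phi(u)-\psi(v))\,\phi'(u)\,\psi'(v).\]
So $\phi$ and $\psi$ are nonconstant. Dividing by $\phi'(u)$ and differentiating in $u$ shows that $\psi'$ is affine. Likewise $\phi'$ is affine. Comparing degrees in the displayed identity now gives $\phi=mu+c$ and $\psi=nv+c'$, with $m^2n=mn^2=1$ and $c=c'$. Thus $m=n=1$, and $\alpha=\beta$ on the box, a contradiction. By Theorem~\ref{thm:slope}, $D_0$ is stable.
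\end{proof}

Put $\Omega=(100,\infty)\times\Rr^2$. For $l=(l_1,l_2)$, put $\ell_l(s)=(s,s+l_1,l_2)$.

\begin{prop}\label{prop:cycle}
Let $\sR$ be an expansion of the real field, and let $\sR'$ be an o-minimal expansion of $\sR$. Let $\Phi:\Omega\to\Rr^3$ be an $\sR'$-definable injection such that:
\begin{enumerate}
\item $D=(\Phi\times\Phi)(D_0\cap\Omega^2)$ is $\sR$-definable;
\item if $l\in\Rr^2$ and $N\subseteq\Rr^3$ is $\sR$-definable with $\dim N<3$, then $\Phi(\ell_l(s))\notin N$ for all large $s$.
\end{enumerate}
Then $D$ is stable, and it is not a Boolean combination of $\sR$-definable equations.
\end{prop}

\begin{proof}
Stability follows from Lemma~\ref{lem:cubic}. We work in a monster model of $\theo(\sR')$, with all real numbers named. Types, $\dcl$, and independence refer to $\sR'$ unless we say otherwise.

Choose a generic tuple $(l_1,l_2,s,\alpha)$ with $s>\dcl(l)$ and $0<\alpha<1$. Choose $s'>\dcl(ls)$. Put
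\[a=\ell_l(s+\alpha),\qquad b^*=\ell_l(s),\qquad a^*=\ell_l(s'),\qquad c=a-(\alpha,0,\alpha^3).\]
Then $b^*=c-(0,\alpha,-\alpha^3)$. The tuples $(c,\alpha)$ and $(l,s,\alpha)$ are interdefinable, so $\alpha\notin\dcl(c)$. Choose $\beta\equiv_c\alpha$ outside $\dcl(c\alpha)$, and put $b=c-(0,\beta,-\beta^3)$. Then $(a,b)\in D_0$ and $(a^*,b^*)\notin D_0$.

Let $E$ be an $\sR$-definable equation. Its preimage $E'$ under $\Phi\times\Phi$ is an equation of $\sR'$. It suffices to prove
\[(a,b)\in E'\ \Longrightarrow\ (a,b^*)\in E'\ \Longrightarrow\ (a^*,b^*)\in E'\ \Longrightarrow\ (a,b)\in E'.\]
Each step is an instance of $(*)$ from Proposition~\ref{prop:closed}. The first holds because $a\perp_cb$ and $b\equiv_cb^*$. The second holds because $a\perp_lb^*$ and $a\equiv_la^*$.

For the third step, note that hypothesis (2) is a scheme of first-order sentences, so it holds in the model $\dcl(ls)$. Hence, in the sense of $\sR$, the tuple $\Phi(a^*)$ is generic over $\Phi(b^*)$. We also have $\Phi(a)\equiv\Phi(a^*)$ and $\Phi(b)\equiv\Phi(b^*)$. Now apply $(*)$ to $E$ in the theory of $\sR$, with $C=\Rr$.
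\end{proof}

In both applications, $\sR'$ is the Pfaffian closure of $\sR$. It is o-minimal, and it defines $\exp$ and the antiderivatives of all continuous definable functions on intervals \cite{Spe}.

\begin{theorem}\label{thm:an}
Let $\sR$ be a polynomially bounded o-minimal expansion of the real field which defines $\exp|_{[0,1]}$, or let $\sR=\Ranexp$. Then some stable $\sR$-definable set is not a Boolean combination of equations.
\end{theorem}

\begin{proof}
We verify the hypotheses of Proposition~\ref{prop:cycle}.

\emph{The polynomially bounded case.} Let $\Phi(x)=(x_1,e^{x_3+\sqrt{x_1}},e^{x_2})$, whose image is semialgebraic. Two points $r,r'$ of the image satisfy $(r,r')\in D$ exactly when, for some distinct $\alpha,\beta\in(0,1)$,
\[r_1=r_1'+\alpha,\qquad r_2=r_2'\exp\Big(\alpha^3-\beta^3+\sqrt{r_1}-\sqrt{r_1'}\Big),\qquad r_3=r_3'e^\beta.\]
The arguments of $\exp$ lie in $[-1,2]$, so (1) holds.

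For $m\geqslant2$, let $U^n_m=\{r\in\Rr^n:m\leqslant r_1,\ r_1^m\leqslant r_2,\dots,\ r_{n-1}^m\leqslant r_n\}$. The curve $\Phi(\ell_l(s))=(s,e^{l_2+\sqrt s},e^{l_1+s})$ eventually stays in each $U_m^3$. So for (2), it suffices to show that every definable $N\subseteq\Rr^n$ with $\dim N<n$ misses some $U_m^n$.

This is clear for $n=1$. For $n>1$, take a cell decomposition compatible with $N$. By induction, some $U_m^{n-1}$ meets only open cells of the induced decomposition of $\Rr^{n-1}$. Above these cells, $N$ is a finite union of graphs of continuous functions. Hence $|r_n|$ is bounded on the part of $N$ above the compact set $U_m^{n-1}\cap\{r_{n-1}\leqslant t\}$. The least bound is a definable function of $t$. So for some $m'\geqslant m$, it is less than $t^{m'}$ whenever $t\geqslant m'$. Then $N$ misses $U_{m'}^n$.

\emph{The case of $\Ranexp$.} Let $\li(s)=\int_2^sdt/\log t$, $f_1(s)=\li(s)$, and $f_2(s)=\li(\sqrt s)$. Put
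\[\Phi(x)=(x_1,\ x_2+f_1(x_1),\ x_3+f_2(x_1)).\]
For $s\geqslant10$ and $0\leqslant h\leqslant1$, we have
\[\li(s+h)-\li(s)=\int_0^h\frac{\mu\,dt}{1+\mu\log(1+\nu t)},\qquad\mu=\frac1{\log s},\quad\nu=\frac1s.\]
The integral is analytic in $(\mu,\nu,h)$ on a neighborhood of $[0,1]^3$. So the differences $f_i(s+h)-f_i(s)$ are $\sR$-definable for $s>100$ and $0\leqslant h\leqslant1$, which gives (1).

By \cite[Corollary 5.5]{DMM}, if an $\sR$-definable function has an asymptotic expansion $\sum a_nu^{-n}$ at infinity, then that series converges for large $u$. But $ue^{-u}\li(e^u)\sim\sum n!\,u^{-n}$, and adding a multiple of $\li(e^{u/2})$ to $\li(e^u)$ does not change this expansion. So no nontrivial real linear combination of $f_1$ and $f_2$ has an $\sR$-definable germ at infinity.

For (2), we must show that the germs $s,f_1,f_2$ are $\sR$-independent over $\Rr$ in the Hardy field of $\sR'$. We use the argument of the classical Ostrowski theorem on antiderivatives. We already know that $(s,f_1)$ is generic. Suppose $f_2=F(s,f_1)$, where $F(u,v)$ is $\sR$-definable and $C^2$ on an open cell containing $(s,f_1)$. The derivatives $f_i'$ are $\sR$-definable, and the identity
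\[f_2'(u)=F_u(u,v)+f_1'(u)F_v(u,v)\]
holds at $(s,f_1)$. By genericity, it holds on an open cell around that point. Differentiating in $v$ gives $F_{uv}+f_1'F_{vv}=0$. So $F_v(s,f_1(s))$ is a real constant $\lambda$. By genericity again, $F_v=\lambda$ on an open cell around $(s,f_1)$. There $F-\lambda v$ depends only on $u$. Thus $f_2-\lambda f_1$ is $\sR$-definable, a contradiction.
\end{proof}

\section{\texorpdfstring{Stable formulas in multi-ordered fields and $\Qq_p$}{Stable formulas in multi-ordered fields and Qp}}

An existentially closed field with finitely many orderings is a bounded pseudo real closed field, and its orderings are definable in the language of rings with parameters; see \cite{Mon1}. Let $T$ be the theory of any formally real bounded pseudo real closed field, with constants for a countable elementary subfield. Here $\dim$ and $\perp$ refer to transcendence degree, and the \'etale-open topology takes the place of the order topology.

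\begin{fact}\label{fact:prc}
\leavevmode
\begin{enumerate}
\item $T$ is model complete, its models are large fields, and model-theoretic algebraic closure is relative algebraic closure \cite{Mon1}.
\item $T$ eliminates imaginaries and is superrosy of thorn rank one \cite{Mon2}.
\item In a perfect large field, an existentially definable set is a finite union of \'etale-open subsets of Zariski closed sets \cite{WY}. A nonempty \'etale-open subset of a smooth irreducible variety is Zariski dense \cite[Lemma 2.6]{PW}.
\item If an instance of a stable formula forks over a set, then it thorn-forks over that set \cite[Theorem 5.1.1]{Ons}; see also \cite{GOU}.
\end{enumerate}
\end{fact}

\begin{theorem}\label{thm:prc}
In $T$, every stable formula is a Boolean combination of equations.
\end{theorem}

\begin{proof}
By (1) and (2), $\perp$ is thorn-independence. Let $\varphi$ be stable over a model $C$, and suppose $a\perp_Cb$. By (4), the $\varphi$-type of $a$ over $Cb$ does not fork over $C$, so it is determined by $\tp(a/C)$. Hence the conclusion of Proposition~\ref{prop:stationary} holds for stable sets when $C$ is a model.

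Let $X$ be a definable subset of a nonempty Zariski closed set $Z$. Applying (1) and (3) to $X$ and $Z\setminus X$ shows that the boundary of $X$ in $Z$ lies in an algebraic set of dimension less than $\dim Z$.

Let $E$ be closed, stable, and defined over a model $C$. Suppose $(a,b)\notin E$. Let $V$ be the locus of $b$ over $C$. It is absolutely irreducible and smooth at $b$. Let $Y\subseteq V$ be a $C$-definable set containing $b$. The Zariski closure of the boundary of $Y$ in $V$ is $C$-invariant and has dimension less than $\dim V$, so it misses $b$. Thus $Y\setminus E_a$ is a neighborhood of $b$ in $V$, and by (3) it is Zariski dense in $V$. By saturation, there is $b'\equiv_Cb$ with $a\perp_Cb'$ and $(a,b')\notin E$. Together with the first paragraph, this proves $(*)$ for models $C$.

It follows that $E$ is an equation. Indeed, in the first step of the proof of Proposition~\ref{prop:closed}, we may take the sequence to be indiscernible in a Skolemization and let $C$ be the Skolem hull of its negative part and the parameters. The proof of Lemma~\ref{lem:indiscernible} then applies to transcendence degree.

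We conclude as in Proposition~\ref{prop:envelope}, taking for $Z$ the Zariski closure of $\overline D\setminus D$.
\end{proof}

Finally, let $T=\theo(\Qq_p)$, with valuation $v$. Chernikov and Mennen \cite{CM} used an inequality between two valuative distances to show that certain valued fields are not weakly semi-equational. Such an inequality is unstable, but it becomes stable on a product of two incidence varieties.

\begin{theorem}\label{thm:padic}
In $\theo(\Qq_p)$, the set $D$ defined by
\[x_3-y_3=x_1y_1\ \wedge\ x_4-y_4=x_2y_2\ \wedge\ v(x_1-y_2)<v(x_2-y_1)\]
is stable, and it is not a Boolean combination of equations.
\end{theorem}

\begin{proof}
Let $Z$ be the algebraic set given by the first two conjuncts. Suppose an indiscernible sequence $(a_i,b_i)_{i<\omega}$ satisfies $(a_i,b_j)\in D$ exactly when $i\leqslant j$. As $Z$ is stable, it contains every $(a_i,b_j)$. Taking second differences in its defining equations, we see that $x_1$ or $y_1$ is constant along the sequence, and so is $x_2$ or $y_2$.

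If $x_1,x_2$ are both constant, or $y_1,y_2$ are, then the inequality depends on only one index. Otherwise it takes the form $v(x_2-y_1)>\rho$ or $v(x_1-y_2)<\rho$, with $\rho$ fixed. Such a relation is empty, an equivalence relation, or the complement of one. In each case we have a contradiction, so $D$ is stable.

Let $\tau(t)$ be the global type saying that $v(t)<v(c)$ for all $c$ and that $t$ is an $n$th power for all $n\geqslant1$. It is complete by Macintyre's quantifier elimination \cite{Mac}. It is invariant under automorphisms and under translations.

Let $E$ be an $A$-definable set. Given $u$ and $w$, let $y$ be a Morley sequence of $\tau$ of length four over $Auw$. Let $x$ be the unique tuple with $(x,y)\in Z$, $x_1-y_2=u$, and $x_2-y_1=w$. Write $E^*(u,w)$ if $(x,y)\in E$. The relation $E^*$ is well defined and $A$-invariant, and $E\mapsto E^*$ respects Boolean operations.

Suppose $E$ is an equation. We claim that if $E^*(t,w)$ holds for $t\models\tau|Aw$, then $E^*(u,w)$ holds for every $u$. Let $(t_i)_{i<\omega}$ be a Morley sequence of $\tau$ over $Auw$, and let $(c_1,\dots,c_4)$ be one over all of this. Put
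\begin{align*}
a_i&=\big(c_2+t_i+u,\ c_1+w,\ c_3+(c_2+t_i+u)c_1,\ c_4\big),\\
b_j&=\big(c_1,\ c_2+t_j,\ c_3,\ c_4-(c_1+w)(c_2+t_j)\big).
\end{align*}
Then $(a_i,b_j)\in Z$. By translation invariance, $b_j$ is again a Morley sequence over $Auw$ and all the $t_i$. So $(a_i,b_j)\in E$ if and only if $E^*(u+t_i-t_j,w)$. This holds for $i>j$, since then $u+t_i-t_j\models\tau|Aw$. As $E$ is an equation, it holds for some $i=j$, proving the claim.

Interchanging the roles of the two incidence varieties gives the analogous claim for the second argument of $E^*$. Now let $(e_0,e_1,e_2)$ be a Morley sequence of $\tau$ over $A$. The two claims and invariance give
\[E^*(e_1,e_0)\Rightarrow E^*(e_2,e_1)\Rightarrow E^*(e_0,e_1)\Rightarrow E^*(e_1,e_2)\Rightarrow E^*(e_1,e_0).\]
However, $D^*(e_1,e_0)$ holds and $D^*(e_0,e_1)$ fails. So $D$ is not a Boolean combination of $A$-definable equations, for any $A$.
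\end{proof}

Theorems~\ref{thm:exp}, \ref{thm:an}, \ref{thm:prc}, and~\ref{thm:padic} together give Theorem~\ref{thm:others}.

\end{document}
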